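\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\we}{\wedge}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Resonant weights have large critical sets}
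\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resonance variety, characteristic variety, master function, critical set, arrangement, Orlik--Solomon algebra}
\subjclass[2020]{32S22, 52C35, 13C14, 14F40}

\begin{abstract}
Let $\A$ be a central hyperplane arrangement over an algebraically closed field, and let $\la$ be a vector of weights. We prove that if $\la$ is resonant in degree $p$, then the critical set of the master function of $\la$, completed along the hyperplanes, has codimension at most $p$. Cohen, Denham, Falk and Varchenko proved this for free complex arrangements, and for tame ones when $p\le 2$, and left the general case open. We place no condition on the arrangement, the degree or the characteristic.

The completed critical set is described by incidence of $\la$ with a family of linear spaces. A decomposition of logarithmic forms by flats shows that the incidence variety supports a Cohen--Macaulay module, and this gives an exact homological formula for the codimension. Over $\C$ the same bound holds for every weight tangent to a component of the $p^{\rm th}$ characteristic variety, whether or not that component is translated.
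\end{abstract}
\maketitle

\section{Resonance and critical points}

A weighted arrangement of hyperplanes gives rise to a combinatorial object and to a geometric one. Let $\A=\{H_1,\dots,H_n\}$ be an essential arrangement of linear hyperplanes $H_i=\ker\alpha_i$ in a vector space $V$ of dimension $\ell$, with complement $M$. A weight $\la=(\la_1,\dots,\la_n)$ determines the one-form
$$\om_\la=\sum_{i=1}^n\la_i\,\frac{d\alpha_i}{\alpha_i}.$$
Multiplication by $\om_\la$ makes the Orlik--Solomon algebra $A$ into a cochain complex, which depends only on $\la$ and the matroid of $\A$. The weight is \emph{resonant in degree $p$} if $H^p(A,\om_\la)\ne0$. On the other hand, the zeros of $\om_\la$ in $M$ are the critical points of the master function $\prod_i\alpha_i^{\la_i}$, and these depend on the linear forms themselves.

For generic complex weights of sum zero the two objects are known to match. The cohomology vanishes below degree $\ell-1$ \cite{Yu}, and the critical points in the projective image of $M$ are finite in number and are counted by $\dim H^{\ell-1}(A,\om_\la)$ \cite{Va,OT2}. There are also striking matches for special weights. In degree one, resonance comes from pencils of hypersurfaces \cite{LY,FY}, and members of the pencil turn up as critical sets. For certain discriminantal arrangements, Scherbak and Varchenko found positive-dimensional critical sets \cite{SV}, and Cohen and Varchenko found resonance for the corresponding weights \cite{CV}.

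Cohen, Denham, Falk and Varchenko \cite{CDFV1} formulated the general statement suggested by these cases. Critical points can escape into the hyperplanes as $\la$ specializes, so they use the fiber $\Sb_\la\subseteq V$ of the closure of the universal critical set (Definition~\ref{def-crit}). The statement is
\begin{equation}\label{main}
H^p(A,\om_\la)\ne0\quad\Longrightarrow\quad\codim_V\Sb_\la\le p.
\end{equation}
They proved \eqref{main} over $\C$ when $\A$ is free, and when $\A$ is tame and $p\le2$. Their argument uses Saito's modules of logarithmic forms. Tameness says that the $j^{\rm th}$ of these modules has projective dimension at most $j$, and this fails for some arrangements. Moreover the degree-zero parts of these modules are in general larger than $A$, so a nonzero class in $H^p(A,\om_\la)$ need not obviously survive in them. A sequel \cite{CDFV2} studies resonance that comes from vanishing products of one-forms. Over $\C$ one can also run the argument of Green and Lazarsfeld \cite{GL} on a normal-crossings model. That bounds the codimension of the zeros of $\om_\la$ on the model, but the codimension can grow on blowing down to $V$. To our knowledge the general case of \eqref{main} has remained open.

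\medskip
We prove \eqref{main} for all arrangements, in all degrees, over every algebraically closed field. The approach shares two features with Falk's study of degree-one resonance \cite{Fa}. There a resonant pair of weights is viewed as a line meeting certain linear spaces, the directrices. The conditions on the pair are found one flat at a time, from the decomposition of $A^2$ by flats, and for this reason they are valid in any characteristic. We borrow the term directrix and, like Falk, work flat by flat to cover every characteristic. We attach a directrix to each point of $V$, and we extend the decomposition by flats from $A$ to the module $\Lambda$ that $A$ generates over the polynomial ring. This module replaces Saito's. Its degree-zero part is exactly $A$, and the decomposition shows that it always has the projective dimensions required by tameness.

The paper is organized as follows. In Section~\ref{sect-directrices} we define the directrices $D_x$ and compute the dimension of their incidence variety. In Section~\ref{sect-decomp} we filter $\Lambda^j$ so that the quotients are sums of modules of polynomial forms on flats of rank at most $j$.

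In Section~\ref{sect-structure} we resolve a Cohen--Macaulay module on the incidence variety, following the strategy that \cite{CDFV1} uses for tame arrangements. The outcome is the formula
$$\codim_V\Sb_\la=\min\{j\mid H^j(\Lambda,\om_\la)\ne0\}$$
(Theorem~\ref{formula}). The implication \eqref{main} follows by taking degree-zero parts (Theorem~\ref{mainthm}). The parts of positive degree give more: over $\C$, the bound $\codim\Sb_\la\le p$ holds as soon as some translate of the one-parameter group generated by $\la$ lies in the $p^{\rm th}$ characteristic variety (Corollary~\ref{translated}).

Section~\ref{sect-examples} contains examples. They show that the bound is sharp and that the closure cannot be omitted. The deleted $B_3$ arrangement shows that the converse of \eqref{main} fails, and that Corollary~\ref{translated} applies to weights that are not resonant in degree $p$.

\section{Weights and directrices}\label{sect-directrices}

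Let $\K$ be an algebraically closed field and $V$ a $\K$-vector space of dimension $\ell\ge1$. The hyperplanes $H_i=\ker\alpha_i$ are distinct, and \emph{essential} means that the $\alpha_i$ span $V^*$. Let $S$ be the ring of polynomial functions on $V$. Put $\om_i=d\alpha_i/\alpha_i$, and for $I=\{i_1<\dots<i_k\}$ put $\om_I=\om_{i_1}\we\dots\we\om_{i_k}$. This form is zero when the $\alpha_i$, $i\in I$, are dependent. The Orlik--Solomon algebra of $\A$ over $\K$ is isomorphic to the $\K$-algebra of rational forms generated by the $\om_i$ \cite[Section 3.5]{OT}. We identify the two and write $A=A(\A)$. Weights are elements of $\K^n$.

\begin{definition}\label{def-crit}
Let $\Sigma=\{(x,\la)\in M\times\K^n\mid\om_\la(x)=0\}$, and let $\Sb$ be its Zariski closure in $V\times\K^n$. The \emph{completed critical set} of $\la$ is
$$\Sb_\la=\{x\in V\mid(x,\la)\in\Sb\}.$$
We write $c(\la)=\ell-\dim\Sb_\la$, with $c(\la)=\infty$ if $\Sb_\la$ is empty.
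\end{definition}

A \emph{flat} is an intersection $X$ of hyperplanes of $\A$, the space $V$ included, and its \emph{rank} $\rk X$ is its codimension. Write $[X]=\{i\mid X\subseteq H_i\}$. The hyperplanes $H_i\cap X$, $i\notin[X]$, form an essential arrangement $\A^X$ in $X$, with complement $M^X$. The sets $M^X$ partition $V$, and $M^V=M$.

The \emph{components} of $X$ are the connected components of the matroid of the forms $\alpha_i$, $i\in[X]$. They partition $[X]$. Their number $\kappa(X)$ is positive unless $X=V$. We call $X$ \emph{balanced} for $\la$ if $\sum_{i\in C}\la_i=0$ for every component $C$ of $X$. We also put
$$\om_\la^X=\sum_{i\notin[X]}\la_i\,\om_i|_X,$$
a regular one-form on $M^X$.

\begin{definition}
Let $x\in M^X$. The \emph{directrix} at $x$ is the linear space
$$D_x=\{\la\in\K^n\mid X\text{ is balanced for }\la\text{ and }\om^X_\la(x)=0\}.$$
The \emph{incidence variety} is $Z=\{(x,\la)\in V\times\K^n\mid\la\in D_x\}$.
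\end{definition}

The part of $Z$ over $M$ is $\Sigma$. We will see in Theorem~\ref{closure} that $Z=\Sb$. Until then we treat $Z$ only as a constructible set.

\begin{remark}
Two independent weights satisfy $\om_\la\we\om_\mu=0$ if and only if the projective line they span meets $\mathbb P(D_x)$ for every $x\in M$. So the resonant pairs form a line complex of the kind studied in \cite{Fa}. In the same way, $p+1$ independent weights have product zero if and only if their span meets every $\mathbb P(D_x)$, $x\in M$. A dimension count then gives some weight in the span with $c(\la)\le p$. This does not prove \eqref{main}, because a cocycle of higher degree need not be a product of one-forms. See Example~\ref{prism}.
\end{remark}

\begin{lemma}\label{dimension}
The variety $\Sb$ is irreducible of dimension $n$. Any other irreducible closed subset of $V\times\K^n$ that is contained in $Z$ has dimension less than $n$.
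\end{lemma}

\begin{proof}
Balance imposes $\kappa(X)$ independent conditions on the $\la_i$ with $i\in[X]$. The equation $\om_\la^X(x)=0$ involves only the remaining $\la_i$. It imposes $\dim X$ independent conditions, since the forms $\alpha_i|_X$ span $X^*$. So the part of $Z$ over $M^X$ is a vector bundle whose total space has dimension $n-\kappa(X)$. Thus $\Sigma$ is irreducible of dimension $n$, and $Z-\Sigma$ has dimension less than $n$.

An irreducible closed subset of $Z$ of dimension at least $n$ must therefore meet the open set $M\times\K^n$. It is then contained in $\Sb$, hence equal to it.
\end{proof}

The equations of a directrix are all obtained by contracting $\om_\la$ with vector fields.

\begin{lemma}\label{field}
Suppose $\la\notin D_x$. Then there is a polynomial vector field $\theta$ on $V$ such that each function $\theta(\alpha_i)/\alpha_i$ is regular at $x$, and $\sum_i\la_i\,\theta(\alpha_i)/\alpha_i$ is nonzero at $x$.
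\end{lemma}

\begin{proof}
Let $x\in M^X$, and let $C_1,\dots,C_\kappa$ be the components of $X$. The annihilator of $X$ is the direct sum of the spans of the sets $\{\alpha_i\mid i\in C_j\}$. Hence there is a decomposition
\begin{equation}\label{splitting}
V=X\oplus V_1\oplus\dots\oplus V_\kappa
\end{equation}
in which $\alpha_i$, for $i\in C_j$, vanishes on every summand except $V_j$.

Suppose $\sum_{i\in C_j}\la_i\ne0$. Let $\theta$ be the vector field whose value at $v$ is the $V_j$-component of $v$. Then $\theta(\alpha_i)/\alpha_i$ equals $1$ for $i\in C_j$ and $0$ for $i\in[X]-C_j$. For $i\notin[X]$ it is regular and vanishes at $x$. So $\theta$ has the required properties.

If $X$ is balanced, then $\om_\la^X(x)$ is nonzero on some $v\in X$. In this case take $\theta$ to be the constant field $v$. It kills $\alpha_i$ for all $i\in[X]$, and $\sum_i\la_i\theta(\alpha_i)/\alpha_i$ has the value $\om_\la^X(x)(v)$ at $x$.
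\end{proof}

\section{Decomposition of logarithmic forms by flats}\label{sect-decomp}

Let $\Omega$ be the algebra of polynomial differential forms on $V$, and $\Omega_X$ the same for a flat $X$. We grade rational forms by giving degree one to each linear function and to its differential. We call this the \emph{internal degree}. Each $\om_i$ has internal degree zero.

\begin{definition}
Let $\Lambda=\Lambda(\A)$ be the algebra of rational forms generated by $\Omega$ and the $\om_i$. Its module of $j$-forms is filtered by the $S$-submodules
$$W_k\Lambda^j=\sum_{|I|\le k}\om_I\we\Omega^{j-|I|},\qquad 0=W_{-1}\Lambda^j\subseteq W_0\Lambda^j\subseteq\dots\subseteq W_j\Lambda^j=\Lambda^j.$$
\end{definition}

Since $d\alpha_i=\alpha_i\om_i$ and $\A$ is essential, $\Lambda^j=S\cdot A^j$. So $\Lambda^j$ is a finitely generated graded $S$-module, and its part of internal degree zero is
\begin{equation}\label{degreezero}
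\Lambda^j_0=A^j.
\end{equation}

The module $\Lambda^1$ underlies Dolgachev's logarithmic sheaf \cite{Do}. The filtration is modeled on Deligne's weight filtration \cite{De2}, and over $\C$ the bound in Corollary~\ref{pd} below is the one suggested by Steenbrink's vanishing theorem \cite{St}. We give a direct proof that works over any field.

\subsection*{Residues}
Let $H=H_i$. Every $\eta\in\Lambda$ can be written $\om_i\we\eta'+\eta''$, where $\eta'$ and $\eta''$ lie in the algebra generated by $\Omega$ and the $\om_h$ with $h\ne i$. These two forms have no pole along $H$. Define $\res_H\eta=\eta'|_H$. This does not depend on the expression chosen. Indeed, if $v\in V$ and $\alpha_i(v)=1$, then $\eta'|_H$ is the restriction to $H$ of the contraction of $\alpha_i\eta$ with $v$.

\begin{lemma}\label{residue}
The residue has the following properties.
\begin{enumerate}
\item It maps $W_k\Lambda^j(\A)$ into $W_{k-1}\Lambda^{j-1}(\A^H)$, and $A^j(\A)$ into $A^{j-1}(\A^H)$.
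\item $\res_H(\eta\we\phi)=\res_H\eta\we\phi|_H$ for $\phi\in\Omega$.
\item If $\res_H\eta=0$, then $\eta$ has no pole along $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue of $\om_I\we\phi$ is zero if $i\notin I$, and is $\pm\,\om_{I-\{i\}}|_H\we\phi|_H$ if $i\in I$. For $h\ne i$, the restriction $\om_h|_H$ is the logarithmic form of the hyperplane $H_h\cap H$ of $\A^H$. This gives the first two statements. If $\eta'|_H=0$, then $\eta'=\alpha_i\phi+d\alpha_i\we\psi$, where $\phi$ and $\psi$ have no pole along $H$. Then $\om_i\we\eta'=d\alpha_i\we\phi$ has no pole along $H$.
\end{proof}

A \emph{flag of length $k$} is a chain of flats $F=(V=X_0\supset X_1\supset\dots\supset X_k)$ with $\rk X_s=s$. Composing the residues along $X_1,\dots,X_k$ gives a map $\res_F$ from $\Lambda^j(\A)$ to $\Lambda^{j-k}(\A^{X_k})$. By Lemma~\ref{residue}, it kills $W_{k-1}\Lambda^j$ and restricts to a linear functional on $A^k$.

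For a flat $X$ of rank $k$, let $A_X\subseteq A^k$ be the span of the forms $\om_I$ with $|I|=k$ and $\bigcap_{i\in I}H_i=X$.

\begin{lemma}\label{flags}
Let $X$ be a flat of rank $k$. If a flag $F$ of length $k$ does not end at $X$, then $\res_F$ vanishes on $A_X$. The functionals $\res_F$, for $F$ ending at $X$, span the dual space of $A_X$.
\end{lemma}

\begin{proof}
Suppose $|I|=k$ and $\res_F\om_I\ne0$. Then $X_1=H_i$ for some $i\in I$, and $\res_{X_1}\om_I$ is, up to sign, the product of the logarithmic forms of the hyperplanes $H_h\cap X_1$, $h\in I-\{i\}$. By induction on $k$ these hyperplanes intersect in $X_k$. So $\bigcap_{h\in I}H_h=X_k$, which proves the first statement.

For the second it is now enough to show that $a\in A^k$ is zero if $\res_Fa=0$ for all flags of length $k$. This is clear for $k=0$. For $k>0$, induction gives $\res_Ha=0$ for all $H\in\A$. By Lemma~\ref{residue}, $a$ has no poles, so it is a polynomial $k$-form. It has internal degree $0<k$, so it is zero.
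\end{proof}

\subsection*{The graded pieces}
When $j=k$, the part of internal degree zero of the next statement is the usual decomposition $A^k=\bigoplus_XA_X$. For $k=2$ that decomposition is the starting point of \cite{Fa}.

\begin{theorem}\label{graded}
For $0\le k\le j$, the exterior product induces an isomorphism of $S$-modules
$$\bigoplus_{\rk X=k}A_X\otimes_\K\Omega_X^{j-k}\longrightarrow W_k\Lambda^j/W_{k-1}\Lambda^j.$$
\end{theorem}

\begin{proof}
Let $|I|=k$ and $\bigcap_{i\in I}H_i=X$, with $\rk X=k$. The kernel of the restriction $\Omega\to\Omega_X$ is the ideal generated by the $\alpha_i$ and $d\alpha_i$ with $i\in I$. For such $i$,
$$\om_I\we d\alpha_i=0\qquad\text{and}\qquad\alpha_i\,\om_I=\pm\,\om_{I-\{i\}}\we d\alpha_i.$$
Hence the class of $\om_I\we\phi$ modulo $W_{k-1}$ depends only on $\phi|_X$. So the map is well defined. It is $S$-linear and surjective.

For injectivity, choose a basis $\{a_{X,s}\}_s$ of each $A_X$. Suppose
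$$\sum_{X,s}a_{X,s}\we\phi_{X,s}\in W_{k-1}\Lambda^j,\qquad\phi_{X,s}\in\Omega^{j-k}.$$
Apply $\res_F$ for a flag $F$ of length $k$ ending at $X$. By Lemmas~\ref{residue} and~\ref{flags},
$$\sum_s\res_F(a_{X,s})\,\phi_{X,s}|_X=0.$$
These functionals span the dual of $A_X$, so $\phi_{X,s}|_X=0$ for every $s$.
\end{proof}

\begin{corollary}\label{pd}
For every arrangement, $\pd_S\Lambda^j\le j$.
\end{corollary}

\begin{proof}
If $\rk X=k$, then $\Omega_X^{j-k}$ is a free module over the coordinate ring of $X$. That ring is the quotient of $S$ by $k$ independent linear forms, and has projective dimension $k$. So each quotient in the filtration of $\Lambda^j$ has projective dimension at most $j$.
\end{proof}

\section{The structure of $\Sb$}\label{sect-structure}

Let $R=S[y_1,\dots,y_n]$ be the coordinate ring of $V\times\K^n$. It is regular of dimension $n+\ell$. Put $\om_y=\sum_iy_i\om_i$ and $L^j=\Lambda^j\otimes_\K\K[y]$. Multiplication by $\om_y$ gives a complex of finitely generated $R$-modules
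\begin{equation}\label{universal}
0\longrightarrow L^0\longrightarrow L^1\longrightarrow\cdots\longrightarrow L^\ell\longrightarrow0.
\end{equation}
Let $N$ be its cohomology in degree $\ell$. By Corollary~\ref{pd}, $\pd_RL^j\le j$.

\subsection*{A Cohen--Macaulay module}
We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Let $0\to E_s\to\dots\to E_0$ be a complex of finitely generated modules over a Noetherian local ring. Suppose that for every $i>0$ we have $\depth E_i\ge i$ and the homology at $E_i$ has finite length. Then the homology at $E_i$ is zero for every $i>0$.

\begin{theorem}\label{CM}
The complex \eqref{universal} is exact in degrees less than $\ell$. The module $N$ is Cohen--Macaulay, its support is $\Sb$, and $\Sb\subseteq Z$.
\end{theorem}

\begin{proof}
Let $(x,\la)\notin Z$, and choose $\theta$ as in Lemma~\ref{field}. Contraction $\iota_\theta$ is an antiderivation, and each $\iota_\theta\om_i=\theta(\alpha_i)/\alpha_i$ is regular at $x$. Since $L^j$ is generated over $R$ by the $\om_I$, the map $\iota_\theta$ acts on the localization of \eqref{universal} at $(x,\la)$. We have
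$$\iota_\theta(\om_y\we\eta)+\om_y\we\iota_\theta\eta=\Bigl(\sum_iy_i\,\theta(\alpha_i)/\alpha_i\Bigr)\eta,$$
and the factor on the right is a unit at $(x,\la)$. So the localized complex is exact. Thus all the cohomology of \eqref{universal} is supported in $Z$. By Lemma~\ref{dimension}, every prime in its support has height at least $\ell$.

Suppose $\bigoplus_{j<\ell}H^j(L)\ne0$, and let $\p$ be a minimal prime of its support. After localizing at $\p$ these cohomology modules have finite length. The Auslander--Buchsbaum formula gives
$$\depth L^j_\p\ge\height\p-j\ge\ell-j.$$
The acyclicity lemma, with $E_i=L_\p^{\ell-i}$, shows that $H^j(L)_\p=0$ for all $j<\ell$. This contradicts the choice of $\p$, and the first statement follows.

Let $B^j$ be the cokernel of $L^{j-1}\to L^j$. Then $B^0=L^0$ and $B^\ell=N$, and there are exact sequences $0\to B^{j-1}\to L^j\to B^j\to0$ for $1\le j\le\ell$. By induction $\pd B^j\le j$, so $\pd N\le\ell$. For any prime $\p$ in the support of $N$ we obtain
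$$\depth N_\p\ge\height\p-\ell\ge\dim N_\p.$$
The second inequality holds because every minimal prime of $N$ has height at least $\ell$. Hence $N$ is Cohen--Macaulay, and its minimal primes have height exactly $\ell$. So each component of its support has dimension $n$ and lies in $Z$. By Lemma~\ref{dimension} the only possible component is $\Sb$.

Finally $N\ne0$. Over $M$ the algebra $\Lambda$ consists of all regular forms. There \eqref{universal} is the Koszul complex on the coefficients of $\om_y$, and $N$ is isomorphic to the structure sheaf of $\Sigma$.
\end{proof}

In internal degree zero, the exactness in Theorem~\ref{CM} recovers a theorem of Eisenbud, Popescu and Yuzvinsky \cite{EPY}, for arrangements defined over the field of weights.

\subsection*{The codimension of $\Sb_\la$}
Recall the depth sensitivity of Koszul homology \cite[Theorem 1.6.17]{BH}. Let $J$ be an ideal with $n$ given generators, and $N$ a finitely generated module. If $JN=N$, all the Koszul homology of $N$ on these generators vanishes. Otherwise the largest $i$ with nonzero $i^{\rm th}$ Koszul homology is $n-\grade(J,N)$. Here $\grade(J,N)$ is the minimum of $\depth N_\p$ over the primes $\p\supseteq J$ in the support of $N$ \cite[Proposition 1.2.10]{BH}.

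\begin{theorem}\label{formula}
For every weight $\la$,
$$c(\la)=\min\{j\mid H^j(\Lambda,\om_\la)\ne0\},$$
where the minimum of the empty set is $\infty$.
\end{theorem}

\begin{proof}
Let $J=(y_1-\la_1,\dots,y_n-\la_n)\subset R$, and let $\K_\la$ be the residue field of $\K[y]$ at $\la$. By Theorem~\ref{CM}, the complex \eqref{universal} is a resolution of $N$ by free $\K[y]$-modules. Its tensor product with $\K_\la$ is $(\Lambda,\om_\la)$. Therefore
$$H^{\ell-i}(\Lambda,\om_\la)\cong\Tor_i^{\K[y]}(N,\K_\la),$$
and the right side is the $i^{\rm th}$ Koszul homology of $N$ on the generators of $J$.

The support of $N/JN$ is $\Sb_\la\times\{\la\}$. If this is empty, all the homology vanishes. Suppose it is not. Since $N$ is Cohen--Macaulay and its support $\Sb$ is irreducible of dimension $n$, we have $\depth N_\p=n-\dim R/\p$ for all $\p$ in the support. So $\grade(J,N)=n-\dim\Sb_\la$. The largest $i$ with $H^{\ell-i}(\Lambda,\om_\la)\ne0$ is then $\dim\Sb_\la$.
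\end{proof}

This yields the main result.

\begin{theorem}\label{mainthm}
Let $\A$ be any essential central arrangement over an algebraically closed field $\K$, and let $\la\in\K^n$. If $H^p(A,\om_\la)\ne0$, then $\Sb_\la$ is nonempty and has codimension at most $p$ in $V$.
\end{theorem}

\begin{proof}
Multiplication by $\om_\la$ preserves internal degree. By \eqref{degreezero}, the complex $(A,\om_\la)$ is a direct summand of $(\Lambda,\om_\la)$. So $H^p(\Lambda,\om_\la)\ne0$, and Theorem~\ref{formula} gives $c(\la)\le p$.
\end{proof}

\subsection*{Critical sets, one flat at a time}
We now identify $\Sb$ with the incidence variety. Over $\C$ an equivalent description, in terms of logarithmic derivations, is given in \cite{CDFV1}.

\begin{theorem}\label{closure}
$\Sb=Z$. That is, $\Sb_\la=\{x\in V\mid\la\in D_x\}$.
\end{theorem}

\begin{proof}
First suppose that the matroid of $\A$ is connected, and let $\sum_i\la_i=0$. Let $\overline A$ be the subalgebra of $A$ generated by the differences $\om_i-\om_h$. Then $A=\overline A\oplus(\om_1\we\overline A)$, and $\om_\la\in\overline A$ preserves both summands. The Euler characteristic of $\overline A$ is, up to sign, the beta invariant of the matroid. This is nonzero for a connected matroid \cite{Cr}. So $(A,\om_\la)$ is not exact, and $\Sb_\la\ne\emptyset$ by Theorem~\ref{mainthm}. Thus, for a connected arrangement, every weight of sum zero lies in the closure of $\bigcup_{x\in M}D_x$.

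In general we have $\Sb\subseteq Z$ by Theorem~\ref{CM}. For the reverse inclusion let $x\in M^X$, and use the decomposition \eqref{splitting}. Put $V'=V_1\oplus\dots\oplus V_\kappa$. Choose $u=u_1+\dots+u_\kappa\in V'$ with $\alpha_i(u)\ne0$ for all $i\in[X]$. Let $T$ be the open set of $s\in\K$ such that $\alpha_i(x+su)\ne0$ for all $i\notin[X]$. It contains $0$. For $s\in T-\{0\}$ the point $x+su$ lies in $M$, and $D_{x+su}$ is defined by the equations
\begin{align*}
\sum_{i\notin[X]}\la_i\frac{\alpha_i(v)}{\alpha_i(x+su)}&=0\qquad(v\in X),\\
\sum_{i\in[X]}\la_i\frac{\alpha_i(v)}{\alpha_i(u)}+s\sum_{i\notin[X]}\la_i\frac{\alpha_i(v)}{\alpha_i(x+su)}&=0\qquad(v\in V').
\end{align*}
This system has rank $\ell$ for every $s\in T$, including $s=0$. Its solutions therefore form a vector bundle over $T$, and the fiber $E_u$ at $s=0$ satisfies $\{x\}\times E_u\subseteq\Sb$.

The space $E_u$ is defined by two conditions. The first is $\om_\la^X(x)=0$. The second is that, for each $j$, the weight $(\la_i)_{i\in C_j}$ lies in the directrix at $u_j$ of the connected arrangement $\{H_i\cap V_j\mid i\in C_j\}$ in $V_j$. The $u_j$ can be chosen independently. By the first paragraph, the closure of $\bigcup_uE_u$ contains $D_x$.
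\end{proof}

\begin{corollary}\label{flatwise}
Suppose $\la$ is resonant in degree $p$. Then some flat $X$ of rank $k\le p$ is balanced for $\la$, and the form $\om^X_\la$ vanishes on a nonempty subvariety of $M^X$ of codimension at most $p-k$.
\end{corollary}

\begin{proof}
Take a component of $\Sb_\la$ of codimension at most $p$, and let $M^X$ be the stratum containing its generic point.
\end{proof}

\subsection*{Characteristic varieties}
Now let $\K=\C$. For $\mu\in\C^n$ let $\mathcal L_\mu$ be the local system of flat sections of $d+\om_\mu$ on $M$. Every rank-one local system has this form. The $p^{\rm th}$ \emph{characteristic variety} is the set of rank-one local systems $\mathcal L$ with $H^p(M,\mathcal L)\ne0$.

Put $Q=\prod_i\alpha_i$. The connection $d+\om_\mu$ is regular and $M$ is affine, so Deligne's comparison theorem \cite[II.6.2]{De1} gives
\begin{equation}\label{deRham}
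H^p(M,\mathcal L_\mu)\cong H^p\bigl(\Omega[Q^{-1}],\,d+\om_\mu\bigr).
\end{equation}

\begin{theorem}\label{vanishing}
Let $\la,\mu\in\C^n$. For all but countably many $t\in\C$,
$$H^p(M,\mathcal L_{\mu+t\la})=0\qquad\text{for every }p<c(\la).$$
\end{theorem}

\begin{proof}
The algebra $\Lambda$ is closed under $d$, and $d$ preserves internal degree. Fix $p<c(\la)$, a weight $\nu$, and an internal degree $m$. On the finite-dimensional space $\Lambda_m$ consider the operators
$$\delta_s=\om_\la+s\,(d+\om_\nu),\qquad s\in\C.$$
Each has square zero. By Theorem~\ref{formula}, $H^p(\Lambda_m,\delta_0)=0$. The rank of a matrix depending polynomially on $s$ takes its maximum for all but finitely many $s$. So $H^p(\Lambda_m,\delta_s)=0$ for all but finitely many $s$. Setting $t=1/s$ and summing over $m$, we find that
\begin{equation}\label{generic}
H^p(\Lambda,\,d+\om_{\nu+t\la})=0
\end{equation}
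for all but countably many $t$.

The complex in \eqref{deRham} is the increasing union of the subcomplexes $Q^{-r}\Lambda$, $r\ge0$. Let $\nu_r=\mu-(r,\dots,r)$. Multiplication by $Q^{-r}$ is an isomorphism
$$(\Lambda,\,d+\om_{\nu_r+t\la})\longrightarrow(Q^{-r}\Lambda,\,d+\om_{\mu+t\la}).$$
Outside a countable set of $t$, \eqref{generic} holds for all the $\nu_r$ and all $p<c(\la)$ at once. Cohomology commutes with increasing unions, so the result follows from \eqref{deRham}.
\end{proof}

\begin{corollary}\label{translated}
Suppose that, for some $\mu$, the local system $\mathcal L_{\mu+t\la}$ lies in the $p^{\rm th}$ characteristic variety for all $t\in\C$. Then $c(\la)\le p$. In particular this holds for every weight tangent to a subtorus some translate of which lies in that variety.
\end{corollary}

\section{Examples}\label{sect-examples}

We order the hyperplanes as they occur in the defining polynomial $Q$. The first example shows why the critical set has to be completed.

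\begin{example}\label{threelines}
Let $Q=xy(x+y)$ and $\la=(1,-1,0)$. The relation $(\om_1-\om_2)\we(\om_1-\om_3)=0$ shows that $\la$ is resonant in degree one. The form $\om_\la=dx/x-dy/y$ has no zeros in $M$. But $H_3$ is balanced, and $\om_\la$ restricts to zero on it. By Theorem~\ref{closure}, $\Sb_\la=H_3$.

Now take the product of $p$ copies of this weighted arrangement. It is resonant in degree $p$ by the K\"unneth formula, and its completed critical set has codimension exactly $p$. So Theorem~\ref{mainthm} is sharp in every degree.
\end{example}

The next example has a cocycle that is not a product of one-forms.

\begin{example}\label{prism}
Let $r\ge2$ and $Q=\prod_{i=1}^rx_i(x_i-z)$, in $\K^{r+1}$. Write $\om_i$ and $\om_i'$ for the logarithmic forms of $x_i$ and $x_i-z$. Choose nonzero $b_1,\dots,b_r$, and put
$$\om_\la=\sum_ib_i(\om_i-\om_i')=\sum_ib_i\,\frac{x_i\,dz-z\,dx_i}{x_i(x_i-z)}.$$
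The element $\eta=\sum_ib_i\,\om_i\we\om_i'$ of $A^2$ equals $\om_\la\we dz/z$, so it is a cocycle. No three of the linear forms are dependent, so $A^2=\bigwedge^2A^1$. In this exterior square $\eta$ has rank $2r\ge4$. Hence $\eta$ is not a product of two elements of $A^1$, and in particular it is not a coboundary. Thus $\la$ is resonant in degree two.

The zeros of $\om_\la$ in $M$ are given by $z=0$ and $\sum_ib_i/x_i=0$. No hyperplane is balanced, so $c(\la)=2$.
\end{example}

Theorem~\ref{mainthm} applies to resonance in positive characteristic, provided the arrangement is defined over a field of that characteristic.

\begin{example}
Let $\K$ have characteristic two, and let $\A$ consist of the seven planes defined over $\mathbb F_2$. Its matroid is the Fano plane. Let $\la$ be the indicator vector of the four forms that involve $z$, and $\mu$ that of the four forms that involve $x$. Both sum to zero on every flat of rank two. So $\om_\la\we\om_\mu=0$ by the criterion of \cite{Fa}, and $\la$ is resonant in degree one.

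We have $\om_\la=dP/P$, where
$$P=z^4+(x^2+xy+y^2)z^2+xy(x+y)z.$$
Since $\partial P/\partial z=xy(x+y)$, there are no zeros in $M$. The planes $x=0$, $y=0$ and $x+y=0$ are balanced, and $P$ restricts to a square on each. So $\Sb_\la$ contains all three.
\end{example}

\subsection*{The deleted $B_3$ arrangement}
The last example separates Theorem~\ref{mainthm} from Corollary~\ref{translated}.

\begin{example}
Let $\K=\C$ and
$$Q=(x+y+z)(x+y-z)(x-y-z)(x-y+z)(x-z)\,x\,(x+z)\,z.$$
Suciu \cite{Su} found a translated one-dimensional subtorus in the first characteristic variety. With this ordering of the planes, which is that of \cite{Fa}, its tangent direction is
$$\la=(1,-1,-1,1,2,0,-2,0).$$
Corollary~\ref{translated} therefore gives $c(\la)=1$. The critical hypersurface is easy to find. The master function $\Phi$ satisfies
$$\Phi-1=\frac{4xy^2z}{(x+y-z)(x-y-z)(x+z)^2},$$
so $d\Phi$ vanishes along $y=0$, the plane deleted from the $B_3$ arrangement.

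However, $\la$ is not resonant in degree one. Suppose $\om_\la\we\om_\mu=0$. By \cite{Fa}, on each flat of rank two either the two weights are proportional or both sum to zero, and on a two-element flat they are proportional. The two-element flats $15$, $45$, $27$, $37$ give
$$(\mu_1,\mu_4,\mu_5)=s\,(1,1,2),\qquad(\mu_2,\mu_3,\mu_7)=-u\,(1,1,2)$$
for some $s$ and $u$. On each of the flats $147$, $128$, $136$, the weight $\la$ is nonzero and sums to zero, so $\mu$ sums to zero as well. This forces $s=u$ and $\mu_6=\mu_8=0$. Thus $\mu=s\la$.

So the converse of Theorem~\ref{mainthm} fails. By Theorem~\ref{formula} the module $H^1(\Lambda,\om_\la)$ is nonzero, and it lies entirely in positive internal degree.
\end{example}

Three questions are left open by these results.

\begin{problem}
Suppose $\la$ is a generic point of a component of the degree-$p$ resonance variety, and is not resonant in any lower degree. Is $c(\la)=p$?
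\end{problem}

\begin{problem}
Find a geometric meaning for the least internal degree in which $H^{c(\la)}(\Lambda,\om_\la)$ is nonzero.
\end{problem}

\begin{problem}
Find an analogue of Theorem~\ref{mainthm} for a matroid that has no realization over the field of weights. This would cover the modular resonance of complex arrangements described in \cite{Fa}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CDFV1} D.~Cohen, G.~Denham, M.~Falk, and A.~Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011), 1038--1057.

\bibitem{CDFV2} D.~Cohen, G.~Denham, M.~Falk, and A.~Varchenko, \emph{Vanishing products of one-forms and critical points of master functions}, Adv. Stud. Pure Math. \textbf{62} (2012), 75--107.

\bibitem{CV} D.~Cohen and A.~Varchenko, \emph{Resonant local systems on complements of discriminantal arrangements and $\mathfrak{sl}_2$ representations}, Geom. Dedicata \textbf{101} (2003), 217--233.

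\bibitem{Cr} H.~Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{De1} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Do} I.~Dolgachev, \emph{Logarithmic sheaves attached to arrangements of hyperplanes}, J. Math. Kyoto Univ. \textbf{47} (2007), 35--64.

\bibitem{EPY} D.~Eisenbud, S.~Popescu, and S.~Yuzvinsky, \emph{Hyperplane arrangement cohomology and monomials in the exterior algebra}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4365--4383.

\bibitem{Fa} M.~Falk, \emph{The line geometry of resonance varieties}, arXiv preprint, 2004.

\bibitem{FY} M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

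\bibitem{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{LY} A.~Libgober and S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{OT2} P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{SV} I.~Scherbak and A.~Varchenko, \emph{Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. \textbf{3} (2003), 621--645.

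\bibitem{St} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem{Su} A.~Suciu, \emph{Translated tori in the characteristic varieties of complex hyperplane arrangements}, Topology Appl. \textbf{118} (2002), 209--223.

\bibitem{Va} A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. \textbf{97} (1995), 385--401.

\bibitem{Yu} S.~Yuzvinsky, \emph{Cohomology of the Brieskorn--Orlik--Solomon algebras}, Comm. Algebra \textbf{23} (1995), 5339--5354.

\end{thebibliography}
\end{document}
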